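# A short proof of Heiermann's theorem on Bernstein blocks of classical groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a symplectic or special orthogonal $p$-adic group, or an inner form of a general linear group. Heiermann proved that the endomorphism algebra of Bernstein's projective generator of a block of $G$ is the semidirect product of an affine Hecke algebra with a finite group. We give a short proof, including the root datum, the parameters and the absence of a cocycle. The geometric lemma provides a triangular basis of the endomorphism algebra. In rank one, a quadratic equation then produces the Hecke generator. A determinant finishes the proof.

## Introduction

**Previous results.** The theorem is [H, 7.7–7.8]. Solleveld [So, Theorem F] extended Heiermann's method to all reductive groups under a multiplicity-one hypothesis, at the cost of a 2-cocycle. Heiermann and Wu [HW] extended it to certain covering groups. They note that proving that the Hecke operators generate the algebra needs "highly non-trivial arguments", those of [H, 5.6–5.9].

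The other known route is the theory of types. See [BK, SS] for general linear groups and their inner forms, [AFMO] for a general structure theorem, and [BS, Appendix B] for the comparison with Bernstein's generator. That route first requires the construction of types.

**What is new.** The theorem is Heiermann's; the proof is new. It replaces the main steps of [H] as follows.

| In [H] | Here |
|---|---|
| Isomorphisms normalized by residues, their composition laws, and passage from a larger generator to a smaller one (§§2–4) | One extension to a wreath product (Lemma 2) |
| Poles and residues of intertwining operators, and reducibility for $\mathrm{GL}_n(D)$ (1.8, 1.10, 5.1–5.4, 7.3) | One quadratic equation (Lemma 4) |
| Generation, by proving linear independence at every specialization (5.6–5.10) | A triangular basis and a determinant (Lemma 3, §5) |
| Case-by-case determination of root systems and $R$-groups (1.13–1.15, 6.1) | Not needed |

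No result proved in [H] is used. Besides basic facts on cuspidal representations and Clifford theory, the computation of the algebra uses four earlier results, each stated below:

- the Harish-Chandra–Silberger formula, which defines the parameters;
- the geometric lemma;
- the rationality and formal properties of the intertwining integrals;
- Lusztig's purely algebraic realization of an affine Hecke algebra in a crossed product.

All four, in some form, are also inputs to [H].

Studying intertwining operators through the Bruhat filtration goes back to Bernstein and Casselman; see [W, IV.1] and [D]. The normalization in §5 follows the pattern of Langlands and Arthur [A]. Comparing leading coefficients in a crossed product is an idea used in [GKV].

## 1. Statement

Let $F$ be a non-archimedean local field with residue field of order $q$. Let $G$ be $\mathrm{GL}_n(D)$, with $D$ a central division $F$-algebra, or $\mathrm{Sp}(V)$, or $\mathrm{SO}(V)$, not necessarily split. Representations are smooth and complex. We write $i_P^G$ and $r_P$ for normalized parabolic induction and restriction, and $\operatorname{ind}$ for compact induction.

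Fix a Levi subgroup $M$, with maximal split central torus $A_M$. Let $M^1$ be the common kernel of its unramified characters. Let $\Phi$ be the set of reduced roots of $A_M$ in $G$, viewed as linear forms on $\mathfrak a=(M/M^1)\otimes\mathbb R$.

The letters $P,Q$ denote parabolic subgroups with Levi factor $M$. They correspond to the chambers of $\mathfrak a$. We write $U_P$ for the unipotent radical and $\Phi(P)\subset\Phi$ for its roots. Each $\alpha\in\Phi$ determines a Levi subgroup $M_\alpha$ in which $M$ is maximal. Its two parabolic subgroups with Levi factor $M$ are $MU_{\pm\alpha}$.

Let $\mathcal O$ be the set of unramified twists of an irreducible cuspidal representation of $M$, and let $W$ be its stabilizer in $N_G(M)/M$. Let $\sigma^1$ be an irreducible constituent of the restriction of that representation to $M^1$, and let $M^\sigma\subset M$ be the stabilizer of its class. Put
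$$E=\operatorname{ind}_{M^1}^M\sigma^1,\qquad \Pi_P=i_P^GE,\qquad \Lambda=M^\sigma/M^1,\qquad B=\mathbb C[\Lambda],\qquad K=\operatorname{Frac}B.$$
The choices of $\sigma^1$ are $M$-conjugate, so they give isomorphic representations $E$. Write $\theta_\lambda$ for the standard basis of $B$. A choice of *origin* $\sigma\in\mathcal O$ identifies $B$ with $\mathbb C[\mathcal O]$, by $\theta_\lambda(\sigma\otimes\chi)=\chi(\lambda)$; see Lemma 1.

Let $h_\alpha$ be the generator of $(M^\sigma\cap M_\alpha^1)/M^1\cong\mathbb Z$ with $\alpha(h_\alpha)>0$. It is primitive in $\Lambda$, since $M_\alpha/M_\alpha^1$ is torsion-free. Put $X_\alpha=\theta_{h_\alpha}$. Let $\mu^\alpha$ be Harish-Chandra's $\mu$-function on $\mathcal O$ for the group $M_\alpha$.

**The Harish-Chandra–Silberger formula** ([Si1, 5.4.2], [Si2, 1.6]). *Either $\mu^\alpha$ is a positive constant, or the following holds. The group $N_{M_\alpha}(M)/M$ has a nontrivial element $s_\alpha$. There are a unitary $\sigma_\alpha\in\mathcal O$ fixed by $s_\alpha$, and real numbers $a_\alpha\ge b_\alpha\ge0$ with $a_\alpha>0$, such that with origin $\sigma_\alpha$*
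$$\mu^\alpha\in\frac{\mathbb R_{>0}}{c_\alpha\cdot s_\alpha c_\alpha},\qquad\text{where}\quad c_\alpha=\frac{(q^{a_\alpha}X_\alpha-1)(q^{b_\alpha}X_\alpha+1)}{X_\alpha^2-1}.\tag{1}$$

Let $\Phi_\mu$ be the set of roots of the second kind. The numbers $a_\alpha,b_\alpha$ are determined by the values of $|X_\alpha|$ at the poles of $\mu^\alpha$. So $W$ preserves $\Phi_\mu$ and these numbers.

For $\alpha\in\Phi_\mu$, the element $s_\alpha\in W$ fixes $\ker\alpha$ and negates $h_\alpha$. Since $h_\alpha$ is primitive,
$$s_\alpha\lambda=\lambda-\langle\lambda,h_\alpha^\vee\rangle h_\alpha\quad\text{for some }h_\alpha^\vee\in\Lambda^\vee.$$
Thus $(\Lambda,\{h_\alpha\},\Lambda^\vee,\{h_\alpha^\vee\})_{\alpha\in\Phi_\mu}$ is a reduced root datum, whose Weyl group $W_0$ is normal in $W$.

Fix $P$. It determines a positive system $\Phi_\mu^+=\Phi_\mu\cap\Phi(P)$ with simple roots $\Delta$. Let $R$ be the stabilizer of $\Phi_\mu^+$ in $W$. Since $W_0$ is simply transitive on positive systems, $W=W_0\rtimes R$.

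The affine Hecke algebra $\mathcal H$ is generated by $B$ and elements $T_\alpha$ ($\alpha\in\Delta$), subject to the braid relations and
$$(T_\alpha+1)(T_\alpha-q^{a_\alpha+b_\alpha})=0,\qquad pT_\alpha-T_\alpha\,s_\alpha(p)=(c_\alpha-1)(p-s_\alpha p)\quad(p\in B).$$
This is the algebra with parameters $q^{a_\alpha+b_\alpha}$ and $q^{a_\alpha-b_\alpha}$ of [H, 7.1 and 7.4]. The definition requires
$$c_\alpha\,(p-s_\alpha p)\in B\quad\text{for all }p\in B.\tag{2}$$
Equivalently, $b_\alpha=0$ unless $h_\alpha^\vee\in2\Lambda^\vee$. The algebra $\mathcal H$ is spanned over $B$ by the products $T_v$ ($v\in W_0$) taken along reduced words. The group $R$ acts on $\mathcal H$ through the based root datum.

> **Theorem** (Heiermann). *Condition (2) holds, and*
> $$\operatorname{End}_G(\Pi_P)\cong\mathcal H\rtimes R.$$
> *Hence the Bernstein block of $(M,\mathcal O)$ is equivalent to the category of right $\mathcal H\rtimes R$-modules.*

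As in [H], the last sentence follows from Bernstein's theorem that $\Pi_P$ is a finitely generated projective generator of the block [R, 1.6].

## 2. The cuspidal family

Only this section uses that $G$ is classical. Let $V$ be the natural module of $G$, and write $\operatorname{Aut}$ for the group of $D$-linear automorphisms, or of isometries. There are decompositions
$$V=V_0\oplus V_1\oplus\dots\oplus V_d,\qquad M=L_0\times L_1\times\dots\times L_d,\qquad L_i\subset\operatorname{Aut}(V_i),$$
of the following form.

- In the linear case, $V_0=0$ and $L_i=\operatorname{Aut}(V_i)$.
- Otherwise the sum is orthogonal. For $i\ge1$, $V_i=Y_i\oplus Y_i^*$ is hyperbolic and $L_i=\mathrm{GL}(Y_i)$. The group $L_0$ is $\mathrm{Sp}(V_0)$ or $\mathrm{SO}(V_0)$ and has compact centre; a split $\mathrm{SO}_2$ is counted as $\mathrm{GL}_1$.

So $L_0^1=L_0$, and $L_i/L_i^1\cong\mathbb Z$ for $i\ge1$. Accordingly $\mathcal O=\prod\mathcal O_i$, $\sigma^1=\bigotimes\sigma_i^1$ and $\Lambda=\bigoplus_{i\ge1}\mathbb Ze_i$.

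**Lemma 1.** *Fix $\sigma\in\mathcal O$. Then $E$ is a free $B$-module, with $B$ commuting with $M$, in such a way that the following hold.*

(a) *Taking fibres gives a bijection $x\mapsto E_x$ from $\operatorname{Hom}(\Lambda,\mathbb C^\times)$ to $\mathcal O$, and $\mathbb C[M/M^1]\otimes_BE\cong\sigma\otimes\mathbb C[M/M^1]$.*

(b) *$E$ is a projective representation of $M$. For $S=B$ or $K$, we have $\operatorname{Hom}_M(E,S\otimes_BE)=S$. If $n\in N_G(M)$ does not stabilize $\mathcal O$, then $\operatorname{Hom}_M({}^nE,S\otimes_BE)=0$.*

*Proof.* An invariant irreducible representation extends across a cyclic quotient. Applying this to each factor, we extend $\sigma^1$ to $M^\sigma$, which has finite index in $M$. The extensions are permuted simply transitively by $\operatorname{Hom}(\Lambda,\mathbb C^\times)$. By Clifford theory, induction is a bijection from them to the irreducible representations of $M$ containing $\sigma^1$. These representations therefore form exactly $\mathcal O$.

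Let $\sigma^2$ be the extension that induces $\sigma$. Then
$$E=\operatorname{ind}_{M^\sigma}^M(\sigma^2\otimes B),$$
where $m\in M^\sigma$ acts on $B$ by $\theta_m$. This gives freeness and (a).

The restriction of $S\otimes_BE$ to $M^1$ is $\bigoplus_{m\in M/M^\sigma}{}^m\sigma^1\otimes S$, and the ${}^m\sigma^1$ are pairwise non-isomorphic. Frobenius reciprocity and Schur's lemma give both formulas in (b). Finally, $\sigma^1$ has compactly supported coefficients, so it is a projective object [BZ1, 2.44]. Hence so is $E$, because $\operatorname{ind}_{M^1}^M$ is left adjoint to restriction. ∎

**Lemma 2.**

(a) *There is a subgroup $N\subset N_G(M)$ with $N\cap M=M^1$ and $N/M^1=W$, such that $E$ extends to a representation of $MN$. An element of $N$ with image $w$ acts $w$-semilinearly over $B=\mathbb C[\mathcal O]$.*

(b) *There is a $W$-fixed unitary origin for which (1) holds for all $\alpha\in\Phi_\mu$ at once.*

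*Proof.* (a) Let $\hat L_i$ be the stabilizer of $(L_i,\mathcal O_i)$ in $\operatorname{Aut}(V_i)$. It contains $L_i$ with index at most 2. If the index is 1, put $N_i=L_i^1$.

If the index is 2, choose $t_i\in\hat L_i\setminus L_i$ fixing the class of $\sigma_i^1$. This is possible because $L_i$ permutes the constituents transitively. The element $t_i$ acts by $-1$ on $L_i/L_i^1$, since for $i\ge 1$ it swaps $Y_i$ and $Y_i^*$. As $t_i$ commutes with $t_i^2$, we get $t_i^2\in L_i^1$. Put $N_i=L_i^1\cup t_iL_i^1$. In both cases $\sigma_i^1$ extends to $N_i$.

Identify each triple $(V_i,L_i,\mathcal O_i)$, $i\ge1$, with a fixed member of its isomorphism class. For identified indices make the same choices, including that of $\sigma_i^1$. Let $\Gamma\subset\operatorname{Aut}(V)$ be the resulting group of permutations of identified summands.

An automorphism of $V$ that normalizes $M$ permutes the weight spaces of $A_M$. So the stabilizer of $(M,\mathcal O)$ in $\operatorname{Aut}(V)$ is
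$$\Big(\prod_i\hat L_i\Big)\rtimes\Gamma=MN^+,\qquad\text{where}\quad N^+=\Big(\prod_i N_i\Big)\rtimes\Gamma.$$
The representation $\sigma^1$ extends to $N^+$, with $\Gamma$ permuting the tensor factors. Take $N=N^+\cap G$. Then $\operatorname{ind}_N^{MN}\sigma^1$ extends $E$.

An element $n\in N$ with image $w$ normalizes $B=\operatorname{End}_M(E)$, so it permutes the fibres of $E$. It carries $E_x$ to a fibre isomorphic to ${}^nE_x$, which by Lemma 1(a) is $E_{wx}$. Hence $npn^{-1}=w(p)$ for $p\in B$.

(b) Choose unitary $\sigma_i\in\mathcal O_i$, equal for identified indices. If ${}^{t_i}\sigma_i\cong\sigma_i\otimes\chi$, replace $\sigma_i$ by $\sigma_i\otimes\chi^{1/2}$, which $t_i$ fixes. Then $\bigotimes\sigma_i$ is unitary and $W$-fixed. With this origin, $W$ acts on $B$ through signed permutations of the $e_i$. In particular, for $\alpha\in\Phi_\mu$ the vector $h_\alpha$ is $\pm e_i\pm e_j$ or $\pm e_i$.

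Formula (1) holds for our origin as soon as $X_\alpha(\sigma_\alpha)=1$. If $h_\alpha=\pm e_i\pm e_j$, this is automatic, because $h_\alpha=\pm(e_i-s_\alpha e_i)$ and $s_\alpha$ fixes $\sigma_\alpha$.

If $h_\alpha=\pm e_i$, then $X_\alpha(\sigma_\alpha)=\pm1$. When the sign is $-1$, move the origin to the $W$-fixed point where $\theta_{e_j}=-1$ for $e_j\in\pm We_i$, and $\theta_{e_j}=1$ for the other $j$. This changes the sign of $X_\alpha$, and changes no $X_\beta$ with $\beta\in\Phi_\mu\setminus W\alpha$.

Do this for one root in each $W$-orbit. Applying $W$ gives (1) for the remaining roots. ∎

From now on we use this origin. Put $c_\alpha=1$ for $\alpha\notin\Phi_\mu$. Then $wc_\alpha=c_{w\alpha}$ for all $w\in W$ and $\alpha\in\Phi$.

## 3. A triangular basis

Write $K\Pi_P=K\otimes_B\Pi_P=i_P^G(K\otimes_BE)$. For $w\in W$, represented by $n\in N$, define
$$\tau_w:K\Pi_P\to K\Pi_{wP},\qquad(\tau_wf)(g)=n\cdot f(n^{-1}g).$$
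This does not depend on $n$, since modulus characters are trivial on $M^1$. It is a $w$-semilinear $G$-map. We have $\tau_w\Pi_P=\Pi_{wP}$ and $\tau_w\tau_v=\tau_{wv}$.

Choose Haar measures on the groups $U_\alpha$ that are permuted by $N$. This is possible because $M^1$ preserves each of them and has finite index in $N$. Use product measures in the integrals below.

**Intertwining operators** [W, IV.1, IV.3, V.2]. The integral
$$(J_{Q|P}f)(g)=\int_{(U_P\cap U_Q)\backslash U_Q}f(ug)\,du$$
converges on a nonempty open subset of $\mathcal O$ and is rational on $\mathcal O$. Applied to the fibres of $E$, it defines a $K$-linear $G$-map $J_{Q|P}:K\Pi_P\to K\Pi_Q$.

(Rationality is usually phrased for the family $\sigma\otimes\mathbb C[M/M^1]$. By Lemma 1(a), this is the pullback of $E$ along a finite Galois cover. The integral depends only on the fibre, so the operator is Galois invariant and descends to $K$.)

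These operators have the following standard properties.

- **(J1)** $J_{P''|P'}J_{P'|P}=\big(\prod j_\alpha\big)J_{P''|P}$, the product being over $\alpha\in(\Phi(P)\cap\Phi(P''))\setminus\Phi(P')$. Here $j_\alpha=j_{-\alpha}$ is a positive constant times $1/\mu^\alpha$.
- **(J2)** $\tau_wJ_{Q|P}=J_{wQ|wP}\tau_w$.
- **(J3)** If $P$ and $Q$ lie in a parabolic subgroup with Levi factor $L\supset M$, then $J_{Q|P}$ is parabolically induced from $J_{Q\cap L|P\cap L}$. The same holds for $\tau_w$ when $w$ is represented in $L$.

By (J1) and (J2), $wj_\alpha=j_{w\alpha}$. So, by Lemma 2(b), we can rescale the measures $N$-equivariantly to obtain
$$j_\alpha=c_\alpha c_{-\alpha}\quad\text{for all }\alpha\in\Phi.$$

**The geometric lemma** ([BZ2, 2.12, 5.2], [C, §6.3]). List the double cosets in $P\backslash G/Q$ as $C_1,\dots,C_k$, by increasing dimension. Let $\mathcal F_i\subset\Pi_P$ consist of the functions vanishing on the closed set $C_1\cup\dots\cup C_i$. Thus $\mathcal F_0=\Pi_P$ and $\mathcal F_k=0$.

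Since $E$ is cuspidal, $r_Q\mathcal F_{i-1}/r_Q\mathcal F_i$ is zero unless $C_i=Pn^{-1}Q$ with $n\in N_G(M)$. In that case $nM$ is uniquely determined, and the quotient is isomorphic to ${}^nE$ by
$$f\longmapsto\int_{(nU_Pn^{-1}\cap U_Q)\backslash U_Q}f(n^{-1}u)\,du\qquad(f\in\mathcal F_{i-1}).\tag{3}$$
The integrand in (3) is locally constant with compact support.

**Lemma 3.** *Fix $P$ and $Q$, and put $I_w=J_{Q|wP}\tau_w$ for $w\in W$. The left $B$-module $\operatorname{Hom}_G(\Pi_P,\Pi_Q)$ has a basis $(\varphi_w)_{w\in W}$, which is also a $K$-basis of $\operatorname{Hom}_G(\Pi_P,K\Pi_Q)$, such that*
$$I_w|_{\Pi_P}\in\varphi_w+\sum_{v<w}K\varphi_v.$$
*Here $<$ is a total order on $W$, in which $1$ comes first if $P=Q$.*

*Proof.* Order $W$ by the position of $Pw^{-1}Q$ in the list. For $S=B$ or $K$, evaluation at $1\in G$ gives Frobenius reciprocity:
$$\operatorname{Hom}_G(\Pi_P,S\otimes_B\Pi_Q)=\operatorname{Hom}_M(r_Q\Pi_P,S\otimes_BE).$$
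The representations ${}^nE$ are projective, so we can choose splittings $r_Q\mathcal F_{i-1}=Z_i\oplus r_Q\mathcal F_i$. Then $r_Q\Pi_P=\bigoplus_iZ_i$.

Let $w\in W$ be represented by $n\in N$, and let $C_i=Pn^{-1}Q$. Define $\varphi_w:r_Q\Pi_P\to E$ as the projection to $Z_i$, followed by (3), followed by $n:{}^nE\xrightarrow{\sim}E$. By Lemma 1(b), the $\varphi_w$ form an $S$-basis for both choices of $S$.

For $f\in\mathcal F_{i-1}$, the integral defining $(I_wf)(1)$ is $n$ applied to the finite sum (3). So the functional $I_w-\varphi_w$ vanishes on $r_Q\mathcal F_{i-1}=\bigoplus_{l\ge i}Z_l$. It is therefore a $K$-combination of the $\varphi_v$ with $v<w$. ∎

In particular, the $I_w$ restrict to a $K$-basis of $\operatorname{Hom}_G(\Pi_P,K\Pi_Q)$. So we may identify
$$\operatorname{Hom}_G(\Pi_P,\Pi_Q)=\Big\{\psi\in\bigoplus_{w\in W}KI_w\ :\ \psi\,\Pi_P\subset\Pi_Q\Big\}.\tag{4}$$

## 4. Rank one

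**Lemma 4.** *Let $P$ and $Q$ be adjacent, with $\Phi(P)\setminus\Phi(Q)=\{\alpha\}$.*

(a) *If $\alpha\notin\Phi_\mu$, then $J_{Q|P}\Pi_P=\Pi_Q$.*

(b) *If $\alpha\in\Phi_\mu$, then (2) holds. Moreover, there is $u_\alpha\in\{\pm1,\pm X_\alpha\}$, independent of $P$, such that $u_\alpha^{-1}J_{P|Q}\tau_{s_\alpha}+c_\alpha$ preserves $\Pi_P$.*

*Proof.* By (J3) we may replace $G$ by $M_\alpha$ and $N$ by $N\cap M_\alpha$. Lemma 3 still applies, since it uses only the conclusions of Lemmas 1 and 2(a). Now $P=MU_\alpha$, which accounts for the independence of $P$, and $|W|\le2$.

In (a), $J_{Q|P}$ and $J_{P|Q}$ are mutually inverse. By symmetry it suffices to prove that $J_{Q|P}\Pi_P\subset\Pi_Q$. If $W=1$, we are in case (a), and Lemma 3 gives $J_{Q|P}=\varphi_1$, as required.

So let $W=\{1,s\}$, whence $Q=sP$. Put $I=J_{P|Q}\tau_s$ and $j=j_\alpha$. Then $I^2=j$ by (J1) and (J2), and $Ip=s(p)I$ for $p\in K$. Lemma 3 for the pair $(P,P)$ gives
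$$\operatorname{End}_G(\Pi_P)=B\oplus B\varphi,\qquad\varphi=I+z,$$
for some $z\in K$. This module is a ring. For $p\in B$ we compute
$$\varphi p=s(p)\varphi+(p-sp)z,\qquad\varphi^2=(z+sz)\varphi+j-z\cdot sz.$$
Hence $B$ contains the elements $(p-sp)z$, $\;t=z+sz$ and $e=z\cdot sz-j$. Moreover,
$$z^2-tz+j+e=0.\tag{5}$$

(a) Here $j=1$. By (5), $z$ is integral over the factorial ring $B$, so $z\in B$. Thus $I$ preserves $\Pi_P$, and $J_{Q|P}=\tau_sI$ maps $\Pi_P$ into $\Pi_Q$.

(b) Drop the index $\alpha$, and put $\delta=X^2-1$. Then $\delta c$ and $\delta^2j$ lie in $B$. We have $c\cdot sc=j$ and, by (1), $c+sc=q^{a+b}+1$. Therefore
$$c^2-(q^{a+b}+1)c+j=0.\tag{6}$$
Multiply (5) and (6) by $\delta^2$. The first equation shows that $\delta z$ is integral over $B$, hence lies in $B$. The two equations then give
$$(\delta z)^2\equiv-\delta^2j\equiv(\delta c)^2\pmod{\delta B}.$$

Since $h_\alpha$ is primitive, $X-1$ and $X+1$ are prime in $B$. So there are signs $\varepsilon_+,\varepsilon_-$ with
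$$\delta z\equiv\varepsilon_\pm\,\delta c\pmod{X\mp1}.$$
Let $u\in\{\pm1,\pm X\}$ be the element with value $\varepsilon_\pm$ at $X=\pm1$. Then $\delta$ divides $\delta z-u\,\delta c$ in $B$, that is,
$$z-uc\in B.$$
Hence $u^{-1}I+c\in u^{-1}\varphi+B$ preserves $\Pi_P$. Also, (2) follows from $(p-sp)z\in B$. ∎

Choose $u_\alpha$ for one root in each $W$-orbit of $\Phi_\mu$, and set $u_{w\alpha}=wu_\alpha$. This is well defined, because $u_\alpha$ is a function of $X_\alpha$. Conjugation by $\tau_w$ shows that (b) holds for these choices. Put $u_\alpha=1$ for $\alpha\notin\Phi_\mu$. In all cases $u_\alpha\in B^\times$ and $u_\alpha u_{-\alpha}=1$.

## 5. Proof of the theorem

Condition (2) was proved in Lemma 4. Put $\mathcal E=\operatorname{End}_G(\Pi_P)$.

**Step 1: $\mathcal E$ is a subring of $K\rtimes W$.** The functions $\gamma_\alpha=u_\alpha c_{-\alpha}$ satisfy $w\gamma_\alpha=\gamma_{w\alpha}$ and $\gamma_\alpha\gamma_{-\alpha}=j_\alpha$. Put
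$$J^\circ_{Q|P}=\Big(\prod_{\alpha\in\Phi(Q)\setminus\Phi(P)}\gamma_\alpha\Big)^{-1}J_{Q|P}.$$
These operators still satisfy (J2). In (J1), a wall crossed twice contributes $\gamma_\alpha\gamma_{-\alpha}$, which cancels $j_\alpha$. So
$$J^\circ_{P''|P'}J^\circ_{P'|P}=J^\circ_{P''|P}.$$

It follows that $w\mapsto J^\circ_{P|wP}\tau_w$ is a semilinear action of $W$ on $K\Pi_P$. It also follows that $J^\circ_{Q|P}$ intertwines the resulting actions of $K\rtimes W$ on $K\Pi_P$ and $K\Pi_Q$.

For the pair $(P,P)$, the operators of Lemma 3 are
$$I_w=\Big(\prod_{\alpha\in\Phi_\mu^+\setminus w\Phi_\mu^+}u_\alpha c_{-\alpha}\Big)\,w.\tag{7}$$
By (4), $\mathcal E$ is the subring of $K\rtimes W$ that preserves $\Pi_P$.

**Step 2: $\mathcal H\rtimes R$ maps to $\mathcal E$.** We use Lusztig's algebraic result [L, 5.1–5.2]: *there is a homomorphism $\mathcal H\to K\rtimes W_0$ that is the identity on $B$ and sends*
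$$T_\alpha+1\longmapsto(1+s_\alpha)c_\alpha=c_{-\alpha}s_\alpha+c_\alpha.$$
(Lusztig's parameters are powers of an indeterminate. The identities involved are polynomial in $q^{a_\alpha}$ and $q^{b_\alpha}$, so they hold for real exponents too.) This homomorphism is $R$-equivariant, so it extends to
$$\iota:\mathcal H\rtimes R\to K\rtimes W.$$

Call $Q$ *good* if $\Phi(Q)\cap\Phi_\mu=\Phi_\mu^+$. A minimal gallery from $P$ to a good $Q$ crosses no wall of $\Phi_\mu$. So $J^\circ_{Q|P}\Pi_P=\Pi_Q$ by Lemma 4(a).

For $r\in R$, the group $rP$ is good. Hence $r=J^\circ_{P|rP}\tau_r$ preserves $\Pi_P$.

For $\alpha\in\Delta$, choose a good $Q$ having $\ker\alpha$ as a wall. To find one, move slightly into the positive chamber of $\Phi_\mu$ from a generic point of its $\alpha$-face. On $K\Pi_Q$, the element $c_{-\alpha}s_\alpha+c_\alpha$ acts as the operator of Lemma 4(b). So it preserves $\Pi_Q$. By transport along $J^\circ_{P|Q}$, it preserves $\Pi_P$.

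Thus $\iota$ takes its values in $\mathcal E$.

**Step 3: the determinant.** Let $v\in W_0$ and $r\in R$. Multiplying out along a reduced word gives
$$\iota(T_v)\in\Big(\prod_{\alpha\in\Phi_\mu^+\setminus v\Phi_\mu^+}c_{-\alpha}\Big)v+\sum_{\ell(v')<\ell(v)}Kv',$$
where $\ell$ is the length on $W_0$. Since $r\Phi_\mu^+=\Phi_\mu^+$, formula (7) turns this into
$$\iota(T_vr)\in B^\times I_{vr}+\sum_{\ell(v')<\ell(v)}KI_{v'r}.$$
So the matrix expressing the $\iota(T_vr)$ in terms of the $I_w$ has determinant in $B^\times$. By Lemma 3, the matrix expressing the $I_w$ in terms of the $\varphi_w$ has determinant $1$. The two matrices may be triangular for different orders, which does not affect their determinants.

Their product expresses the $\iota(T_vr)$ in the $B$-basis $(\varphi_w)$ of $\mathcal E$. Its entries lie in $B$ by Step 2, and its determinant is a unit of $B$. Hence the $\iota(T_vr)$ form a $B$-basis of $\mathcal E$.

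The elements $T_vr$ span $\mathcal H\rtimes R$ over $B$. Therefore $\iota:\mathcal H\rtimes R\to\mathcal E$ is an isomorphism. ∎

**Remark.** Let $P'\supset P$ be a parabolic subgroup with Levi factor $L\supset M$. The proof applies to $L$ with the group $N\cap L$ and the same origin, measures and units $u_\alpha$. Put $W^L=(N\cap L)/M^1$. By (J3), the map on endomorphism algebras given by $i_{P'}^G$ is the restriction of the inclusion $K\rtimes W^L\subset K\rtimes W$. It is thus the identity on $B$, and sends $T_\alpha$ to $T_\alpha$ and $r$ to $r$. This is the compatibility with parabolic induction noted in [H, 7.9].
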